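\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\G}{\mathcal{G}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\lct}{lct}

\newtheorem{lem}{Lemma}[section]
\newtheorem{pro}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem{prob}[lem]{Problem}
\theoremstyle{remark}
\newtheorem{rqe}[lem]{Remark}

\begin{document}

\title[Mukai threefolds with $\C^*$ action]{A short proof of K\"ahler--Einstein openness for Mukai threefolds with $\C^{*}$ action}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dinew, Kapustka and Kapustka showed that every Mukai threefold with a $\C^*$ action has an involution inverting the action, and that the K\"ahler--Einstein members of this family form an open set. We give a short proof which uses no computer algebra, birational geometry or Hilbert schemes. Gorenstein duality for the Pfaffians of the defining net of skew forms determines the weights of the action, and the involution is then visible in the equations. The same equations yield, by hand, the associated plane quartic and the bound $1/2$ for the log canonical threshold.
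\end{abstract}

\maketitle

\section*{Introduction}

A \emph{Mukai threefold} is a smooth complex Fano threefold $X$ with $\operatorname{Pic}X=\mathbb Z K_X$ and $(-K_X)^3=22$. These manifolds have a special place in the K\"ahler--Einstein problem. Tian \cite{Ti} found among them Fano manifolds with no holomorphic vector fields and no K\"ahler--Einstein metric. His examples are small deformations of the Mukai--Umemura threefold, which does have such a metric by a theorem of Donaldson \cite{D}.

By Prokhorov's classification \cite{P}, the identity component of $\Aut(X)$ is trivial with three exceptions. It is $PGL_2(\C)$ for the Mukai--Umemura threefold, the additive group for one further manifold, and $\C^*$ for the members of a one parameter family, denoted by $V^a$ in \cite{DKK}.

We recall what is known about this family. Donaldson \cite{D} and Rollin, Simanca and Tipler \cite{RST} obtained K\"ahler--Einstein metrics on members close to the Mukai--Umemura threefold. Dinew, Kapustka and Kapustka \cite{DKK} found an additional involution on every member, and deduced that the K\"ahler--Einstein members form an open set. Their involution comes from a presentation as a variety of sums of powers, which they reach through a computer calculation of the Hilbert scheme of lines and the theory of covariant quartics. Kuznetsov and Prokhorov \cite{KP} gave another construction. It uses the Hilbert schemes of lines and conics studied in \cite{KPS} and a Sarkisov link to a quadric. Building on this, Cheltsov and Shramov \cite{CS} and Fujita \cite{F} proved by a much longer argument that all members are K\"ahler--Einstein.

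The purpose of this note is to prove the results of \cite{DKK} stated below directly from Mukai's description of $X$ by three skew forms. Throughout, a $\C^*$ action is algebraic and nontrivial, so the statements cover $V^a$ and the Mukai--Umemura threefold at once. The first one says that the torus alone is too small for Tian's alpha invariant criterion.

\begin{thm}\label{thm:lct}
A Mukai threefold $X$ with a $\C^*$ action satisfies $\lct(X,\C^*)\leq\frac12$.
\end{thm}

The second one identifies the quartic in the sum of powers construction.

\begin{pro}\label{pro:quartic}
The plane quartic associated to a Mukai threefold with a $\C^*$ action has, in suitable coordinates, the equation
$$6(a^2+bc)^2+(\tau-5)a^4=0,\qquad \tau\neq0.$$
It is a double conic if $\tau=5$, and a union of two conics tangent at two points otherwise.
\end{pro}

The main theorem is the following.

\begin{thm}\label{thm:main}
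Every Mukai threefold with a $\C^*$ action $\theta_t$ has a holomorphic involution $\iota$ such that $\iota\circ\theta_t=\theta_t^{-1}\circ\iota$. Let $W$ be the compact group generated by $\iota$ and the circle $\{\theta_t:|t|=1\}$. The members of the family which admit a $W$-invariant K\"ahler--Einstein metric form an open subset in the Euclidean topology.
\end{thm}

\begin{rqe}
By Bando and Mabuchi \cite{BM}, a K\"ahler--Einstein Fano manifold has a K\"ahler--Einstein metric invariant under any given compact group of automorphisms. So this open set consists of all K\"ahler--Einstein members.
\end{rqe}

The proof of Theorem \ref{thm:main} consists of Sections \ref{sec:eq} and \ref{sec:open}. Its algebraic input is Mukai's theorem and the Buchsbaum--Eisenbud theorem on Pfaffians. Prokhorov's classification is not used.

Several ingredients are borrowed. The skew forms \eqref{eq:net} below go back to Donaldson \cite{D}, who chose the weights of the action in advance, and their normalization is that of \cite{DKK}. The passage from a net to a Gorenstein algebra and a quartic is due to Mukai \cite{M} and Schreyer \cite{S}. The analytic step is the implicit function theorem with a symmetry that removes the kernel, as in \cite{D,RST,DKK}; see also \cite{PSSW}. What we have not seen elsewhere is Proposition \ref{pro:weights}, where Gorenstein duality forces Donaldson's weights for \emph{every} $\C^*$ action. Together with the symmetry of \eqref{eq:net}, it replaces the geometric constructions of the involution.

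\section{Notation and quoted results}

Let $E=\C^7$ and let $\G(3,E)$ be the Grassmannian of $3$-dimensional subspaces, with tautological bundle $\mathcal U$. A \emph{net} is a $3$-dimensional subspace $N\subset\Lambda^2E^*$. It is \emph{nondegenerate} if all its nonzero elements have rank $6$. We write
$$X_N=\{U\in\G(3,E)\ :\ \omega|_U=0\ \text{ for all }\omega\in N\}$$
for the zero scheme of the corresponding section of the rank $9$ bundle $N^*\otimes\Lambda^2\mathcal U^*$. When $X_N$ is a smooth threefold, adjunction shows that $-K_{X_N}$ is the Pl\"ucker line bundle.

The following theorem is due to Mukai \cite{M}. Complete proofs are given in \cite[Theorem 1.1]{BKM1} and \cite[Theorem 1.1]{BKM2}.

\begin{thm}\label{thm:mukai}
Every Mukai threefold is isomorphic to $X_N$ for a nondegenerate net $N$. This presentation is canonical. In particular, $N$ is unique up to $GL(E)$, and $\Aut(X_N)$ is the stabilizer of $N$ in $PGL(E)$.
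\end{thm}

Let $S=\Sym N^*$ be the ring of polynomials on $N$, and fix an identification $\Lambda^7E^*=\C$. Each $x\in E^*$ defines a cubic
\begin{equation}\label{eq:pf}
\omega\longmapsto x\wedge\omega\wedge\omega\wedge\omega,\qquad\omega\in N.
\end{equation}
As $x$ runs through a basis we obtain, up to constants, the seven $6\times6$ Pfaffians of $\omega$. Let $I\subset S$ be the ideal they generate, and put $R=S/I$. If $N$ is nondegenerate, the Pfaffians vanish simultaneously only at the origin, so $I$ has codimension $3$. The theorem of Buchsbaum and Eisenbud \cite{BE} then takes the following form (compare \cite[\S2]{S}).

\begin{thm}\label{thm:BE}
If $N$ is nondegenerate, then $R$ is an Artinian Gorenstein algebra with Hilbert function $(1,3,6,3,1)$. Thus $\dim R_4=1$, and the products $R_j\times R_{4-j}\to R_4$ are perfect pairings.
\end{thm}

The projection $S_4\to R_4\simeq\C$ is a quartic $F\in\Sym^4N$, defined up to a constant. This is the \emph{associated quartic}, which presents $X_N$ as a variety of sums of powers; see \cite{M} and \cite[Theorem 2.6]{S}.

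Finally, $\lct(X,\C^*)$ denotes the $\C^*$-invariant global log canonical threshold. We only use that it is at most $\lct(X,D)$ for each invariant divisor $D\in|-K_X|$, together with Koll\'ar's inequality \cite[Proposition 8.13]{K}.

\begin{thm}\label{thm:kollar}
Give positive weights $w_1,\dots,w_n$ to the coordinates of $\C^n$. Let $f\neq0$ be a holomorphic germ vanishing at $0$, and let $w$ be the least weight of a monomial of $f$. Then the log canonical threshold of $\{f=0\}$ at $0$ is at most $(w_1+\dots+w_n)/w$.
\end{thm}

\section{Equations of Mukai threefolds with $\C^*$ action}\label{sec:eq}

We first determine the weights.

\begin{pro}\label{pro:weights}
Suppose that a nontrivial one parameter subgroup $\C^*\to SL(E)$ preserves a nondegenerate net $N$. Then, for some integer $m>0$, its weights on $N$ are $-m,0,m$, and its weights on $E^*$ are $jm$ with $j=-3,\dots,3$. Its weight on $R_4$ is zero.
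\end{pro}

\begin{proof}
The map \eqref{eq:pf} from $E^*$ onto $I_3$ is equivariant, so $\C^*$ acts on $R$. This map is an isomorphism, because $\dim I_3=10-3=7$.

Let $a\geq b\geq c$ be the weights on $R_1=N^*$, and let $d$ be the weight on $R_4$. The pairing on $R_2=\Sym^2N^*$ is perfect, so the list of its six weights is symmetric under $w\mapsto d-w$. The two largest entries of this list are $2a\geq a+b$, and the two smallest are $b+c\geq2c$. Hence
$$2a+2c=d=(a+b)+(b+c).$$
It follows that $(a,b,c)=(b+m,\,b,\,b-m)$ with $m\geq0$, and that $d=4b$.

The weights on $S_3$ are therefore $3b+jm$ with
$$j=3,\,2,\,1,\,1,\,0,\,0,\,-1,\,-1,\,-2,\,-3.$$
The weights on $R_3\simeq R_1^*\otimes R_4$ are $3b+jm$ with $j=1,0,-1$. Removing these leaves the weights on $I_3\simeq E^*$, which are $3b+jm$ with $j=-3,\dots,3$. Their sum is zero, so $b=0$. Since the subgroup is nontrivial, $m\neq0$.
\end{proof}

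Given a basis $x_{-3},\dots,x_3$ of $E^*$ and $\tau\in\C^*$, let $N_\tau$ be the net spanned by
\begin{equation}\label{eq:net}
\begin{aligned}
\omega_{1}&=x_0\wedge x_1+x_{-1}\wedge x_2+x_{-2}\wedge x_3,\\
\omega_{0}&=x_{-1}\wedge x_1+x_{-2}\wedge x_2+\tau\,x_{-3}\wedge x_3,\\
\omega_{-1}&=x_{-1}\wedge x_0+x_{-2}\wedge x_1+x_{-3}\wedge x_2.
\end{aligned}
\end{equation}
Put $X_\tau=X_{N_\tau}$. It is preserved by the torus $\theta_t\colon x_j\mapsto t^jx_j$.

\begin{pro}\label{pro:normal}
Every Mukai threefold with a $\C^*$ action is isomorphic to some $X_\tau$ with $N_\tau$ nondegenerate, in such a way that the image of $\C^*$ becomes the torus $\{\theta_t\}$.
\end{pro}

\begin{proof}
By Theorem \ref{thm:mukai}, the threefold is $X_N$ and the action is a homomorphism $\C^*\to PGL(E)$ preserving $N$. After composing with $t\mapsto t^7$ it lifts to $SL(E)$. Proposition \ref{pro:weights} gives bases $x_j$ of $E^*$ and $\omega_k$ of $N$, with weights $jm$ and $km$.

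For each $k\in\{-1,0,1\}$ there are exactly three monomials $x_i\wedge x_j$ with $i<j$ and $i+j=k$, namely those in \eqref{eq:net}. All three occur in $\omega_k$, because $\omega_k$ has rank $6$. The six monomials of $\omega_1$ and $\omega_{-1}$ join the consecutive terms of the sequence
$$x_{-3},\ x_2,\ x_{-1},\ x_0,\ x_1,\ x_{-2},\ x_3.$$
Rescaling these vectors from left to right, we make all six coefficients equal to $1$.

Now write $\omega_0=\sum_{j=1}^3c_j\,x_{-j}\wedge x_j$. Rescaling $x_j$ by $s$ for even $j$ and by $s^{-1}$ for odd $j$ does not change the expressions for $\omega_{\pm1}$, and it changes $c_1/c_2$ by the factor $s^4$. So we may assume $c_1=c_2$. Dividing $\omega_0$ by $c_1$ gives \eqref{eq:net}.
\end{proof}

Let $T\subset\C^*$ be the set of $\tau$ for which $N_\tau$ is nondegenerate and $X_\tau$ is a Mukai threefold. For $\tau_0\in T$, the section defining $X_{\tau_0}$ is transverse to the zero section, since its zero scheme is smooth of codimension $9$. The nearby $X_\tau$ therefore form a smooth family of deformations of $X_{\tau_0}$, and they are again Mukai threefolds. Nondegeneracy is also an open condition, so $T$ is open in $\C$.

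As in \cite{D,DKK}, the Euclidean topology on the family is that of the parameter $\tau\in T$. Remark \ref{rem:top} shows that it agrees with the topology coming from the space of all nets.

\section{The associated quartic}

\begin{proof}[Proof of Proposition \ref{pro:quartic}]
Write an element of $N_\tau$ as $p\,\omega_1+q\,\omega_0+r\,\omega_{-1}$. Up to sign, its Pfaffians with the indices $-1$ and $0$ omitted are
$$p(\tau q^2-pr)\qquad\text{and}\qquad q\big(\tau q^2-(1+\tau)pr\big).$$
By Proposition \ref{pro:weights}, the projection $\varphi\colon S_4\to R_4\simeq\C$ vanishes on all monomials except those of weight zero, which are $q^4$, $q^2pr$ and $p^2r^2$. It also vanishes on $r$ times the first Pfaffian and on $q$ times the second. Hence, up to a common factor,
$$\varphi(q^4)=1+\tau,\qquad\varphi(q^2pr)=\tau,\qquad\varphi(p^2r^2)=\tau^2.$$
The quartic is
$$\varphi\big((aq+bp+cr)^4\big)=(1+\tau)a^4+12\tau a^2bc+6\tau^2b^2c^2.$$
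Replacing $b$ by $b/\tau$ turns it into
$$6(a^2+bc)^2+(\tau-5)a^4=6(bc+\lambda a^2)(bc+\mu a^2),$$
where $\lambda+\mu=2$ and $\lambda\mu=(1+\tau)/6$. The two conics coincide exactly when $\tau=5$. Otherwise they meet only at $[0:1:0]$ and $[0:0:1]$, and they are tangent there. For $\tau=-1$ one of them is a pair of lines.
\end{proof}

The double conic belongs to the Mukai--Umemura threefold \cite{M}, which is therefore $X_5$. (The parameter in \cite{D} is normalized differently.)

\begin{rqe}\label{rem:top}
The number $\tau$ can be read off from the quartic $F$. At least one of the two conics is irreducible, so the factorization $F=QQ'$ into quadratic forms is unique up to order and constants. Write $\det(Q+sQ')=\sum_{i=0}^3d_is^i$. The point $[d_0d_3:d_1d_2]\in\PP^1$ depends neither on these choices nor on the coordinates. In our case the determinant is proportional to $(1+s)^2(\lambda+s\mu)$, so
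$$[d_0d_3:d_1d_2]=[\tau+1:\tau+49].$$
Hence $\tau$ depends only on the isomorphism class of $X_\tau$.

Moreover, $F$ depends continuously on the net, and a limit of factorizations into conics is again such a factorization. So $\tau$ is a continuous function on the set of nondegenerate nets defining Mukai threefolds with a $\C^*$ action. It has the continuous section $\tau\mapsto N_\tau$. Thus $T$ is the quotient of this set by $GL(E)$, with the quotient topology.
\end{rqe}

\section{An invariant divisor}

The divisor below appears in the list computed in \cite{DKK}. To estimate its threshold we only need to add up weights.

\begin{proof}[Proof of Theorem \ref{thm:lct}]
Let $X=X_\tau$ and let $e_j$ be the basis dual to $x_j$. No monomial in \eqref{eq:net} has two positive or two negative indices, so the points $P_\pm=\langle e_{\pm1},e_{\pm2},e_{\pm3}\rangle$ lie on $X$. The Pl\"ucker coordinates $s_\pm=x_{\pm1}\wedge x_{\pm2}\wedge x_{\pm3}$ are sections of $-K_X$ of weights $\pm6$, and $s_\pm(P_\pm)\neq0$. Hence $D=\{s_+=0\}$ is an invariant divisor in $|-K_X|$. Near $P_-$ it is defined by the function $f=s_+/s_-$, which has weight $12$.

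A subspace $U$ near $P_-$ is given by equations $x_i=\sum_{j<0}z_{ij}x_j$ for $i=0,1,2,3$. The twelve coordinates $z_{ij}$ have positive weights $i-j$, with sum $42$. The threefold $X$ is cut out transversally by the nine coefficients of the $x_j\wedge x_{j'}$ in the forms $\omega_k|_U$, where $j<j'<0$. These have weights $k-j-j'$, with sum $3(3+4+5)=36$.

Therefore three of the $z_{ij}$ are local coordinates on $X$ at $P_-$, and their weights add up to $42-36=6$. In these coordinates all monomials of $f$ have weight $12$. Theorem \ref{thm:kollar} gives $\lct(X,D)\leq6/12$.
\end{proof}

\section{The involution and the openness of the K\"ahler--Einstein condition}\label{sec:open}

Define $\iota\colon x_j\mapsto x_{-j}$. From \eqref{eq:net} we read off
$$\iota(\omega_k)=-\omega_{-k},\qquad\iota\circ\theta_t=\theta_t^{-1}\circ\iota.$$
So $\iota$ acts on every $X_\tau$ and inverts the torus. By Proposition \ref{pro:normal}, this proves the first assertion of Theorem \ref{thm:main}. The same group $W=\{\theta_t:|t|=1\}\rtimes\langle\iota\rangle$ acts on all the $X_\tau$.

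\begin{lem}\label{lem:fields}
For $\tau\in T$, every $W$-invariant holomorphic vector field on $X_\tau$ is zero.
\end{lem}

\begin{proof}
By Theorem \ref{thm:mukai}, such a field is given by a traceless endomorphism $A$ of $E^*$ which commutes with $W$ and whose induced derivation of $\Lambda^2E^*$ preserves $N_\tau$. Since $A$ commutes with the circle, $Ax_j=a_jx_j$ for some numbers $a_j$, and each $\omega_k$ is an eigenvector. Since $A$ commutes with $\iota$, we have $a_{-j}=a_j$. The form $\omega_0$ now gives $a_1=a_2=a_3$, and the form $\omega_1$ gives $a_0=a_2$. Thus $A$ is scalar, and so it is zero.
\end{proof}

\begin{proof}[End of the proof of Theorem \ref{thm:main}]
Let $\tau_0\in T$, and suppose that $M=X_{\tau_0}$ carries a $W$-invariant K\"ahler form $\eta$ with $\Ric(\eta)=\eta$. Fix a $W$-invariant Riemannian metric on $\G(3,E)$. For $\tau$ near $\tau_0$, the nearest point projection $X_\tau\to M$ is a $W$-equivariant diffeomorphism depending smoothly on $\tau$. We may thus regard $X_\tau$ as $M$ with a $W$-invariant complex structure $J_\tau$, smooth in $\tau$.

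For a volume form $\Omega$ on $M$, put $\Ric_\tau(\Omega)=-i\partial_\tau\bar\partial_\tau\log h$, where $h$ is the density of $\Omega$ in local $J_\tau$-holomorphic coordinates. This is a globally defined closed real $(1,1)$-form, and the Ricci form of a K\"ahler form $\beta$ on $X_\tau$ is $\Ric_\tau(\beta^3)$. Fix $0<\alpha<1$, and let $C_W^{k,\alpha}$ be the H\"older space of real $W$-invariant functions on $M$. For $u\in C_W^{2,\alpha}$ set
$$\eta_{\tau,u}=\Ric_\tau(e^{-u}\eta^3)=\Ric_\tau(\eta^3)+i\partial_\tau\bar\partial_\tau u.$$
This form is $W$-invariant. It is positive for $(\tau,u)$ near $(\tau_0,0)$, because $\eta_{\tau_0,0}=\eta$. Consider the smooth map
$$\Phi(\tau,u)=\log\frac{\eta_{\tau,u}^3}{\eta^3}+u$$
from a neighbourhood of $(\tau_0,0)$ in $\C\times C_W^{2,\alpha}$ to $C_W^{0,\alpha}$. If $\Phi(\tau,u)=0$, then $u$ is smooth by elliptic regularity, and $\eta_{\tau,u}^3=e^{-u}\eta^3$. Applying $\Ric_\tau$ shows that $\eta_{\tau,u}$ is K\"ahler--Einstein.

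We have $\Phi(\tau_0,0)=0$. The derivative in $u$ at this point is $\Delta+1$, where $\Delta u=\operatorname{tr}_\eta(i\partial\bar\partial u)$. By the implicit function theorem, it remains to show that $\Delta+1\colon C_W^{2,\alpha}\to C_W^{0,\alpha}$ is bijective.

For injectivity we use Matsushima's argument \cite{Ma}. If $\Delta u=-u$, then Bochner's formula and $\Ric(\eta)=\eta$ give
$$\int_M|\bar\partial\nabla^{1,0}u|^2\,\eta^3=\int_M\big((\Delta u)^2-|\bar\partial u|^2\big)\eta^3=\int_M(\Delta u+u)\,\Delta u\ \eta^3=0.$$
So the $(1,0)$-gradient of $u$ is holomorphic. If $u$ is $W$-invariant, this field vanishes by Lemma \ref{lem:fields}. Then $u$ is constant, and $u=-\Delta u=0$.

For surjectivity, let $g\in C_W^{0,\alpha}$. The $L^2$ projection of $g$ to $\ker(\Delta+1)$ is $W$-invariant, hence zero. Since $\Delta+1$ is elliptic and self-adjoint, $g=(\Delta+1)v$ for some $v\in C^{2,\alpha}(M)$. Averaging $v$ over $W$ gives an invariant solution.
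\end{proof}

\section{Concluding remarks}

Lemma \ref{lem:fields} holds whatever the dimension of $\Aut(X_\tau)$. This is why the Mukai--Umemura threefold, which is treated in \cite{DKK} by an appeal to \cite{D,RST}, needs no separate argument here. Since it is K\"ahler--Einstein \cite{D}, the open set of Theorem \ref{thm:main} contains a neighbourhood of $\tau=5$.

We have not reproved the stronger result of \cite{CS,F} that this open set is all of $T$. Those papers work with the birational model of \cite{KP}, which suggests the following question.

\begin{prob}
Is there a short proof, starting from the equations \eqref{eq:net}, that $X_\tau$ is K\"ahler--Einstein for every $\tau\in T$?
\end{prob}

\end{document}
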